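# Morse shellings from line shellings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salepci and Welschinger proved that the critical points of a Morse function on a closed manifold of dimension at most three are matched, index by index, by the critical tiles of a Morse shelled triangulation. We give a short proof that works in every dimension. It has no case distinction on the index and uses no discrete Morse theory. The key fact is that a well-chosen line shelling carries a Morse tile to any coherent subdivision without creating critical tiles.

## 1. Introduction

We prove the following theorem. The definitions are recalled in Section 2.

**Theorem A.** *Let $f$ be a Morse function on a closed smooth $n$-manifold $X$, and let $K$ be a triangulation of $X$ in its Whitehead PL structure. For all large $d$, the $d$-th barycentric subdivision of $K$ has a Morse shelling with as many critical tiles of index $k$ as $f$ has critical points of index $k$, for every $k$.*

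Closed manifolds of dimension at most three are smoothable ([Mo], [T, §3.10]) and so carry Morse functions. Thus Theorem A contains both assertions of the theorem of Salepci and Welschinger [SW, Theorem 1.4]: such a manifold has a Morse shellable triangulation, and the numbers of critical tiles can be prescribed by any Morse function.

### Previous proofs

The proof in [SW] covers $n\le 3$. It attaches the handles one at a time, altering the boundary triangulation until the next handle fits. It uses a theorem on barycentric subdivisions of tiles and shelled models of handles. It also needs a calculus of cyclic words to attach 2-handles, and a reduction of triangulated 2-spheres to attach 3-handles.

Welschinger later obtained Theorem A in all dimensions [W3, Corollary 1.2]. He deduces it from his theorem that a discrete Morse function induces a Morse shelling of the second barycentric subdivision, which rests on an analysis of joins, links and subdivisions of tiles. This route also needs the passage from smooth to discrete Morse functions, due to Gallais [G] and Benedetti [B]. Benedetti's theorem in turn uses subdivision results of Adiprasito and Benedetti [AB].

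### What is new

The statement of Theorem A is therefore known. Our contribution is Lemma 1 and the proof that it makes possible. The lemma says that Morse shellings, with their numbers of critical tiles, survive *every coherent subdivision*. This was known for barycentric subdivisions [SW, Theorem 1.1] and for stellar subdivisions [W2, Theorem 1.1].

With the lemma in hand, the triangulations of the handles no longer have to fit together. We shell each handle separately (Lemma 2) and pass to a common subdivision (Lemma 3). All three lemmas are proved from scratch, and the whole proof is in Section 3.

Several ideas are borrowed. Lemma 1 adapts the line shellings of Bruggesser and Mani [BM], in the form of half-open decompositions of cones (see [KV]). The new point is the choice of direction, which controls the critical tiles. Lemma 2 is due to Welschinger [W1, Theorem 1.4], who also used staircase triangulations. Lemma 3 follows Zeeman [Z, Chapter 1, Lemma 4] and Adiprasito and Izmestiev [AI]. Subdividing all handles simultaneously is also the plan of [B].

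Section 4 gives short proofs of the other three theorems in the introduction of [SW]. It is not needed for Theorem A.

### The classical input

Like the earlier proofs, ours starts from a handle decomposition.

**(H)** *For $f$ and $K$ as in Theorem A, there are PL embeddings $\phi_i:\Delta^{k_i}\times\Delta^{n-k_i}\to|K|$, one for each critical point, where $k_i$ is the index of that point. Their images $H_i$ cover $|K|$, and*
$$\phi_i^{-1}(H_1\cup\dots\cup H_{i-1})=\partial\Delta^{k_i}\times\Delta^{n-k_i}.$$

This is the handle decomposition of Morse theory [Mi, §3], made piecewise linear by Whitehead's triangulation theorem ([Wh], [Mu, §10]). An account is given in [B].

## 2. Definitions

Complexes are finite. We identify a simplex with its vertex set when convenient, and we allow the empty face. Write $\#R$ for the number of vertices of $R$. For a face $R$ of a simplex $\sigma$ with barycentric coordinates $x_v$, put
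$$B(\sigma,R)=\{x\in\sigma : x_v>0\text{ for every vertex } v \text{ of } R\}.$$
This is $\sigma$ with $\#R$ of its codimension-one faces removed.

A **Morse tile** of $\sigma$ is a set $B(\sigma,R)\setminus\tau$, where $R\subseteq\tau\subsetneq\sigma$ are faces. It is **critical of index $\#R$** if $R=\tau$. These are the tiles $T^{n,l}_k$ of [SW], with $n=\dim\sigma$, $k=\#R$ and $l=\dim\tau$.

If $v$ is a vertex of $R$, then $B(\sigma,R)=B(\sigma,R-v)\setminus(\sigma-v)$. So for $R\ne\emptyset$ the set $B(\sigma,R)$ is itself a Morse tile, critical only if $R=\sigma$. It misses every face that does not contain $R$. Hence:

**(∗)** *For any two proper faces $R,\tau$ of $\sigma$, the set $B(\sigma,R)\setminus\tau$ is a Morse tile. It is critical if and only if $R=\tau$.*

A **Morse tiling** of $S\subseteq|K|$ is a partition of $S$ into Morse tiles of simplices of $K$, subject to a dimension condition: for each $j$, the union of the tiles of dimension greater than $j$ is the intersection of $S$ with a subcomplex. The condition is automatic when all tiles have the same dimension, as they do in Section 3.

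A **Morse shelling** of $S$ is a list $F_1,\dots,F_m$ of simplices covering $S$ such that each *piece*
$$(S\cap F_i)\setminus(F_1\cup\dots\cup F_{i-1})$$
is a Morse tile of $F_i$, and the pieces form a Morse tiling.

Let $L$ be a triangulation of a simplex $\sigma$ by straight simplices. Its top-dimensional simplices are its **facets**. A codimension-one face shared by two facets is a **wall**. We call $L$ **coherent** if there is a function $h$ on $\sigma$ that agrees on each facet $F$ with an affine function $h_F$, and satisfies $h_F<h$ on $\sigma\setminus F$.

A **derived subdivision** is formed like the barycentric one, with an arbitrary interior point of each simplex in place of its barycentre. It is isomorphic to the barycentric subdivision. It is obtained by stellar subdivisions at the chosen points, in order of decreasing dimension.

## 3. Proof of Theorem A

**Lemma 1.** *Let $T=B(\sigma,R)\setminus\tau$ be a Morse tile, with $R\subseteq\tau\subsetneq\sigma$, and let $L$ be a coherent triangulation of $\sigma$. Some ordering of the facets of $L$ is a Morse shelling of $T$. It has no critical tile if $T$ is not critical, and exactly one, of the same index, if $T$ is critical.*

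*Proof.* Take the vertices of $\sigma$ as a basis of a vector space. Replace each simplex by the cone it spans, and the empty simplex by $\{0\}$. Extend $h$ homogeneously, so that the $h_F$ become linear forms. The vertices $u$ of each facet $F$ also form a basis. Write $x^F_u$ for the coordinates of $x$ in that basis.

*The direction.* Choose $q\in\operatorname{span}\tau$ with $q_v<0$ at the vertices of $R$ and $q_v>0$ at the other vertices of $\tau$. Take it generic, so that it lies in no proper subspace of $\operatorname{span}\tau$ spanned by vertices of $L$. If $\tau=\emptyset$, then $q=0$.

Next choose $p$ with $p_v<0$ at the vertices of $R$ and $p_v>0$ at all other vertices of $\sigma$. Take it generic and so close to $q$ that
$$p^F_u\neq0\quad\text{and}\quad p^F_u\,q^F_u\ge0\qquad\text{for all }F\text{ and }u. \tag{1}$$
Order the facets by decreasing $h_F(p)$, breaking ties arbitrarily. Let $R_F$ be the face of $F$ spanned by the vertices $u$ with $p^F_u<0$, and let $\tau_F=F\cap\tau$. Both are proper faces of $F$. For $R_F$ this holds because $-p\notin\sigma$.

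*The pieces.* A point $x$ lies in $B(\sigma,R)$ exactly when $x+\varepsilon p$ is interior to $\sigma$ for all small $\varepsilon>0$. It lies in $B(F,R_F)$ exactly when $x+\varepsilon p$ is interior to $F$ for all small $\varepsilon>0$. Since $p$ is parallel to no wall,
$$B(\sigma,R)=\bigsqcup_F B(F,R_F). \tag{2}$$
Suppose that $x\in B(F,R_F)$ also lies in a facet $G\ne F$. Then $h_G(x)=h_F(x)$ and $h_G(x+\varepsilon p)<h_F(x+\varepsilon p)$, so $h_G(p)<h_F(p)$. Thus $F$ is the first facet containing $x$.

The piece of $T$ in $F$ is therefore $B(F,R_F)\setminus\tau_F$. By (∗) it is a Morse tile, critical exactly when $R_F=\tau_F$.

*The critical pieces.* Suppose that $R_F=\tau_F$. By (1), $q^F_u\le0$ at the vertices of $\tau_F$, and $q^F_u\ge0$ at the other vertices of $F$. The linear form $\sum_{v\notin\tau}x_v$ vanishes at $q$ and on $\tau_F$, and is positive at those other vertices. So their coefficients $q^F_u$ vanish, and $-q\in\tau_F$. In particular no $q_v$ is positive, which means that $R=\tau$. Hence a non-critical $T$ has no critical piece.

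Now let $R=\tau$. By genericity, $-q$ lies in the relative interior of a cone $A\subseteq\tau$ of $L$ with $\#A=\#\tau$. We claim that
$$R_F=\tau_F\iff -q\in B(F,R_F).$$
If $R_F=\tau_F$, then $-q\in\tau_F$ as shown above. So $R_F=\tau_F=A$, and $-q\in B(F,R_F)$. Conversely, $-q\in B(F,R_F)$ means that $R_F\subseteq A\subseteq F$. Then $\tau_F=A$ by dimension. Also $q^F_u<0$ at every vertex of $A$, so $R_F=A$ by (1). This proves the claim.

Since $-q\in B(\sigma,R)$, the partition (2) now gives exactly one critical piece. Its index is $\#A=\#R$. ∎

**Lemma 2.** *The set $(\Delta^k\setminus\partial\Delta^k)\times\Delta^l$ has a Morse shelling by the facets of a triangulation of $\Delta^k\times\Delta^l$, with exactly one critical tile, of index $k$.*

*Proof.* Use the standard staircase triangulation [DRS, §6.2]. Its simplices are the chains in the grid $\{0,\dots,k\}\times\{0,\dots,l\}$ with the product order. Its facets are
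$$F_a=\{(i,j):a_{i-1}\le j\le a_i\},\qquad 0=a_{-1}\le a_0\le\dots\le a_{k-1}\le a_k=l.$$
Order them by increasing $\sum a_i$, breaking ties arbitrarily.

An open simplex lies in our set exactly when its chain meets every column $i=0,\dots,k$. For such a chain, let $(i,b_i)$ be its highest point in column $i<k$. The chain lies in $F_b$, and any $F_a$ containing it has $a_i\ge b_i$ for all $i$. So $F_b$ is the first facet containing it.

Hence the piece in $F_a$ is $B(F_a,R_a)\setminus\tau_a$, where $R_a=\{(i,a_i):0\le i<k\}$ and $\tau_a$ is the part of $F_a$ in the columns $i<k$. We have $R_a=\tau_a$ exactly when $a_0=\dots=a_{k-1}=0$, and $\#R_a=k$. ∎

**Lemma 3.** *Let $\psi_j:\sigma_j\to|K|$ be finitely many PL embeddings of simplices. For all large $d$, there is a $d$-fold derived subdivision $K'$ of $K$ such that each $\psi_j$ is a simplicial isomorphism from a coherent triangulation of $\sigma_j$ onto a subcomplex of $K'$.*

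*Proof.* Let $\lambda$ be a function on a subcomplex, affine on each simplex. To *cut along $\lambda$* is to take a derived subdivision whose new vertices are chosen in $\{\lambda=0\}$ whenever possible. If $\lambda$ is nonzero at the new vertex of a simplex, then it does not take the opposite sign anywhere on that simplex. So after the cut, no simplex carries both signs of $\lambda$.

*The subdivision.* Realize $|K|$ in a Euclidean space. Each $\psi_j(\sigma_j)$ is a finite union of straight simplices on which $\psi_j^{-1}$ is affine. Each of these is defined by finitely many affine inequalities $\lambda\ge0$. Cut along all these $\lambda$. The straight simplices become subcomplexes, so $\psi_j$ becomes a simplicial isomorphism from a triangulation $L_j$ of $\sigma_j$ onto a subcomplex.

Next, for each $j$ and each wall $W$ of $L_j$, choose a nonzero affine function $\lambda_W$ on $\sigma_j$ vanishing on $W$, and cut along $\lambda_W\circ\psi_j^{-1}$. Finish with any number of further derived subdivisions, and call the result $K'$.

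*Coherence.* Fix $j$. The resulting triangulation $L'$ of $\sigma_j$ comes from a sequence of stellar subdivisions $L_j=L^0,L^1,\dots,L^t=L'$. For a function affine on the simplices of $L'$, define its *fold* at a wall to be the increase of its normal slope across that wall.

The function $g_0=\sum_W|\lambda_W|$ is convex and is affine on the simplices of $L'$. All its folds are nonnegative. They are positive at the walls of $L'$ that lie in walls of $L^0$.

Suppose that $L^i$ is obtained by starring a simplex $\alpha$ of $L^{i-1}$ at $w$. In the barycentric coordinates of $L^{i-1}$, put
$$g_i(x)=-\min_{v\in\alpha}\,x_v/w_v .$$
On each facet of $L^{i-1}$ this function is convex, and its domains of linearity there are the facets of $L^i$. So its fold at a wall of $L'$ is zero if that wall lies in no wall of $L^i$. The fold is positive if the wall lies in a wall of $L^i$ but in none of $L^{i-1}$.

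Put $h=\sum_{i=0}^t\varepsilon^ig_i$. Each fold of $h$ is a nonzero polynomial in $\varepsilon$ whose lowest nonzero coefficient is positive. So all folds are positive for small $\varepsilon>0$.

Given a facet $F$ of $L'$ and a point $y\in\sigma_j\setminus F$, join a generic point of $F$ to $y$ by a segment. Along the segment, $h-h_F$ is zero at first, and its slope increases at each wall crossed. At least one wall is crossed, so $h(y)>h_F(y)$. ∎

**Proof of Theorem A.** Restrict the maps $\phi_i$ of (H) to the facets given by Lemma 2. List these restrictions handle by handle, and in shelling order within each handle. This gives PL embeddings $\psi_j:\sigma_j\to|K|$ of $n$-simplices, whose images cover $|K|$. By (H) and Lemma 2, each set
$$T_j=\sigma_j\setminus\psi_j^{-1}\big(\psi_1(\sigma_1)\cup\dots\cup\psi_{j-1}(\sigma_{j-1})\big)$$
is a Morse tile. Each handle contributes exactly one critical $T_j$, of its own index.

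Take $K'$ as in Lemma 3. Shell each $T_j$ by Lemma 1, carry the shelling into $K'$ by $\psi_j$, and concatenate these lists in order of $j$. The pieces of the concatenated list are exactly the images of the pieces of the $T_j$. So it is a Morse shelling of $K'$, with one critical tile of index $k$ for each critical point of index $k$. Finally, $K'$ is isomorphic to the $d$-th barycentric subdivision of $K$. ∎

Smoothness was used only to obtain (H). The proof applies unchanged to any PL handle decomposition of a compact PL manifold.

## 4. The other theorems of [SW]

The first result strengthens the tiling theorem [SW, Theorem 1.1].

**Theorem B.** *Let $S\subseteq|K|$ be Morse tiled (respectively, shelled).*

1. *In any subdivision of $K$ that is coherent on each simplex, $S$ has a Morse tiling (shelling) with the same number of critical tiles of each index. This applies to the barycentric subdivision.*
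2. *Every skeleton of $S$ is Morse tileable (shellable).*

*Proof.* (1) Replace each tile by its pieces from Lemma 1, in order. The pieces have the dimension of the tile, so the dimension condition is preserved. The barycentric subdivision of a simplex is coherent by the coherence argument in Lemma 3, with $L^0$ the simplex itself and $g_0=0$.

(2) It suffices to pass from $n=\dim S\ge1$ to the $(n-1)$-skeleton. For each $n$-dimensional tile $B(\sigma,R)\setminus\tau$, list the vertices outside $R$ as $v_1,\dots,v_r$, with $v_1\notin\tau$. Replace $\sigma$ by the faces $\sigma-v_1,\dots,\sigma-v_r$. They cover the part of the tile in $\partial\sigma$, and their pieces are
$$B(\sigma-v_1,R)\setminus\tau\qquad\text{and}\qquad B\big(\sigma-v_i,\,R\cup\{v_1,\dots,v_{i-1}\}\big)\quad(i\ge2).$$
If $\tau=\sigma-v_1$, the first piece is empty and we omit that face. All remaining pieces are Morse tiles of dimension $n-1$. For $j<n-1$, the union of the tiles of dimension greater than $j$ has simply been intersected with the $(n-1)$-skeleton of $K$. So the dimension condition holds. ∎

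The last two theorems already have short proofs in [SW]. We include them for completeness.

**Theorem C** ([SW, Theorem 1.3]). *Every closed triangulated manifold of dimension at most two is Morse shellable.*

*Proof.* In dimension at most one, any order of the facets works. On a surface, following [SW], order the triangles so that each one, except the first in its component, shares an edge with an earlier one. A triangle then meets the earlier ones in the empty set, in a union of edges, or in an edge together with the opposite vertex. In each case the rest of the triangle is a Morse tile. ∎

For the last theorem we recall the compatible vector fields of [SW]. For $R\subsetneq\sigma$, let $[R,\sigma]$ be the set of faces between $R$ and $\sigma$. Order the vertices outside $R$ as $v_1,\dots,v_r$. Then $[R,\sigma]$ is partitioned into $\{\sigma\}$ and the intervals
$$I_i=[R\cup\{v_1,\dots,v_{i-1}\},\ \sigma-v_i],\qquad 1\le i\le r.$$
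Match $\sigma$ with the single element of $I_r$, and treat $I_1,\dots,I_{r-1}$ recursively. This matches all of $[R,\sigma]$ in pairs.

A discrete vector field is **compatible** with a tiling if, on each tile $[R,\sigma]\setminus[R,\tau]$, it is the restriction of such a matching. When $R\neq\tau$, the matching is required to preserve $[R,\tau]$.

**Theorem D** ([SW, Theorem 1.2]). *Every vector field compatible with a Morse shelling of $K$ is the gradient of a self-indexing discrete Morse function, in the sense of Forman [F]. Its critical faces correspond bijectively to the critical tiles, preserving the index.*

*Proof.* A non-critical tile has no unmatched face. A critical tile has exactly one, the former partner of $R$, whose dimension is the index $\#R$.

List the nonempty faces of $K$ tile by tile, using the order $I_1,\dots,I_r,\sigma$ recursively within each tile. Every face comes after its proper faces, and partners are consecutive. Choose values $t(\rho)\in(0,1)$ that agree on partners and otherwise increase strictly along the list. Put $g(\rho)=\dim\rho$ if $\rho$ is unmatched, and put
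$$g(\rho)=g(\rho')=\dim\rho+t(\rho)\qquad\text{for partners }\rho\subset\rho'.$$

Let $\alpha\subset\beta$ be faces of dimensions $e$ and $e+1$ that are not partners. If $\alpha$ is not matched upwards, then $g(\alpha)\le e<g(\beta)$. If $\beta$ is not matched downwards, then $g(\alpha)<e+1\le g(\beta)$. In the remaining case, $g(\beta)-g(\alpha)=t(\beta)-t(\alpha)>0$. So $g$ is a self-indexing discrete Morse function with the given gradient. ∎
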